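# Asymptotic solution for the dark matter abundance in a secluded sector with non-thermal distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of codecaying dark matter have found that non-thermal distributions produce a sizable temporary excess of dark matter but only a small final one. In this paper, we solve the coupled nonlinear Boltzmann equations of this scenario when the ratio $L$ of the mass splitting to the secluded-sector temperature at freeze-out is large. No shape is imposed on either distribution during the evolution, and all remainders are bounded. Reabsorption of Doppler-boosted mediators reduces the net annihilation rate by an error-function factor. The temporary excess then grows without bound with $L$, whereas the relative final excess tends to zero, as $(2\pi L)^{-1/2}$ for long-lived mediators. We also obtain its dependence on the mediator width, down to zero width.

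## I. Introduction

Dark matter can evade direct detection if it belongs to a secluded sector and annihilates to unstable mediators [1]. When the two species have similar masses and decouple early from the Standard Model (SM), the abundance is set by the codecaying mechanism [2]. A single interaction then controls both annihilation and kinetic equilibration, so the usual assumption of thermal distributions requires justification.

Departures from thermal distributions have mostly been studied numerically [3–6]. Most recently, Myers and Slatyer found corrections of up to 30% in a dark photon model, in the transition between freeze-in and freeze-out [5]. The work closest to ours is that of Beauchesne and Chiang [6], who evolved both distributions for four codecaying benchmarks. They observed a temporary excess of about 20% and a final excess of at most 6%, and reported that smaller mediator widths were increasingly hard to simulate. Analytical solutions exist for the integrated Boltzmann equation [7, 8] and for linear collision terms [9], but we know of none for the coupled nonlinear system. It has therefore remained open how large either excess can become and what controls it.

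In this paper, we solve the model of Ref. [6] for large $L$, where $L$ is the mass splitting divided by the secluded-sector temperature at freeze-out. This is the regime in which the mediators still greatly outnumber the dark matter when it freezes out.

We obtain the abundance in closed form from freeze-out onward. Its ratio to the thermal prediction temporarily reaches at least order $\sqrt L/\ln L$. The final ratio is nevertheless

$$
\frac{Y_A}{Y_A^{MB}}\bigg|_{\rm final}=1+\frac{\sqrt{2L/\pi}}{2L+\Gamma_B/H_f}+O(L^{-1+\epsilon}) \tag{1}
$$

for any $\epsilon>0$, where $\Gamma_B$ is the mediator width and $H_f$ is the Hubble rate at freeze-out. The thermal approximation thus fails by an arbitrarily large factor during freeze-out, while becoming exact for the relic abundance.

The mechanism resembles the trapping of resonant photons during hydrogen recombination [10]. That analogy was examined for dark matter bound states in Ref. [11], where the back-reaction was found to be negligible. Non-Maxwellian corrections to reaction rates also have a long history in chemical kinetics [12].

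Section II defines the model, Sec. III sets up the equations and explains the mechanism, and Sec. IV gives the results. We conclude in Sec. V. The proof is contained in Appendices A–D.

## II. Model

Following Ref. [6], we take a complex scalar $\phi_A$ as the dark matter and a real scalar $\phi_B$ of width $\Gamma_B$ as the mediator, with

$$
\mathcal L\supset-m_A^2\phi_A^\dagger\phi_A-\frac{m_B^2}{2}\phi_B^2-\frac{\lambda_{AB}}{2}\phi_A^\dagger\phi_A\,\phi_B^2 . \tag{2}
$$

As in that work, statistics are classical, there is no asymmetry or self-scattering, and SM radiation dominates the expansion. We hold the number of SM degrees of freedom fixed. We consider times after decoupling from the SM, when portal scatterings and inverse decays can be dropped.

The splitting $\Delta=m_A-m_B>0$ is 1% of the mass in Ref. [6]. We take the non-relativistic limit $\Delta\ll m\equiv m_A$ from the outset. Let $\sigma_0=\lambda_{AB}^2/(64\pi m^2)$, and let $\beta_f$ be the speed of an outgoing particle in the center-of-mass frame. Then

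$$
(\sigma v)_{A\bar A\to BB}=\sigma_0\beta_f,\qquad (\sigma v)_{BB\to A\bar A}=(\sigma v)_{AB\to AB}=2\sigma_0\beta_f . \tag{3}
$$

For annihilation at rest, this gives $(\sigma v)_0=\sigma_0\sqrt{2\Delta/m}$.

## III. Analytical procedure

Let $x=m/T$, with $T$ the SM temperature. Without collisions, a Maxwellian population of mediators stays Maxwellian, with temperature $T_B\propto x^{-2}$ and density $n_B^0\propto x^{-3}e^{-\Gamma_Bt}$. We call this reference population the bath. The freeze-out point $x_f$ is defined by

$$
n_B^0\,e^{-\Delta/T_B}(\sigma v)_0=2H\Delta/T_B+\Gamma_B . \tag{4}
$$

We introduce

$$
\xi=\frac{x}{x_f},\qquad \Lambda=\frac{\Delta}{T_B}=L\xi^2,\qquad \tau_\infty=2L+\frac{\Gamma_B}{H_f},\qquad \tau=\tau_\infty\Big(1-\frac1\xi\Big). \tag{5}
$$

Freeze-out occurs at $\tau=0$, and infinite time corresponds to $\tau=\tau_\infty$. A dot denotes $d/d\tau$. The decay rate per unit $\tau$ is $\gamma=\Gamma_B\xi^3/(H_f\tau_\infty)$.

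We use the comoving momentum $\mathbf q=\mathbf p/\sqrt{2mT_B}$, with $E=q^2$ and $v=q/\sqrt\Lambda$. The distributions are normalized to $\int f_i\,d^3q=\xi^3n_i(\sigma v)_0/(H_f\tau_\infty)$, so that $y=\int f_A$ is proportional to the yield $Y_A$. The bath is $N\mu$, where

$$
\mu=\pi^{-3/2}e^{-E},\qquad N=e^{\ell},\qquad \dot\ell=-\gamma,\qquad \ell(0)=L .
$$

Chemical equilibrium with the bath corresponds to $y_e=e^{-\zeta}$, with $\zeta=\Lambda-\ell=\tau_\infty(\xi^2-1)/2$.

In any collision, write the incoming momenta as $\mathbf q_{1,2}=\mathbf V\pm\mathbf k$ and the outgoing ones as $\mathbf q_{3,4}=\mathbf V\pm k_f\hat{\mathbf n}$. Here $k_f^2$ equals $k^2+\Lambda$ for annihilation, $k^2-\Lambda$ for inverse annihilation and $k^2$ for elastic scattering. For arbitrary test functions $\alpha(q)$ and $\beta(q)$, the Boltzmann equations read

$$
\begin{aligned}
\int(2\alpha\dot f_A+\beta\dot f_B)={}&-\gamma\int\beta f_B+\iint f_{A1}f_{A2}\sqrt{1+k^2/\Lambda}\;\langle\beta_3+\beta_4-\alpha_1-\alpha_2\rangle\\
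&+\iint_{k^2>\Lambda}f_{B1}f_{B2}\sqrt{k^2/\Lambda-1}\;\langle\alpha_3+\alpha_4-\beta_1-\beta_2\rangle\\
&+4\iint f_{A1}f_{B2}\,\frac{k}{\sqrt\Lambda}\,\langle\alpha_3+\beta_4-\alpha_1-\beta_2\rangle ,
\end{aligned}\tag{6}
$$

where the brackets average over $\hat{\mathbf n}$. In particular, $\dot y=-F+R$, with $F$ and $R$ the total rates of annihilation and inverse annihilation.

As in Ref. [6], the evolution starts from thermal distributions before freeze-out. We set $f_B=N\mu$ and $f_A=y_e\mu$ at the time $\tau_0$ when $y_e=y_0\equiv L^{\nu_0}$, for any fixed $\nu_0\ge1$. We then take $L\to\infty$ with $0\le\Gamma_B\le C_0LH_f$, for any fixed $C_0$. Our statements apply to any isotropic solution of Eq. (6) that has finite moments and obeys the $H$-theorem.

The thermal approximation, with both species Maxwellian at $T_B$, is

$$
\dot y_{MB}=-[1+O(1/L)]\,(y_{MB}^2-y_e^2).
$$

Since $y_{MB}\ge y_e$, we have $1/y_{MB}\le1+2\tau$ for $\tau\ge0$. The integral of $(y_e/y_{MB})^2$ over $\tau\ge0$ is therefore bounded, and

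$$
1/y_{MB}=\tau+O(1). \tag{7}
$$

Reference [6] also lets the two Maxwellian temperatures evolve. We omit this refinement of the comparison curve, since the dark matter is an exponentially small fraction of the sector at freeze-out.

The following argument describes the departure from Eq. (7); the appendices make it precise. An annihilation produces two mediators with

$$
q\simeq\sqrt\Lambda\pm\mathbf V\cdot\hat{\mathbf n},
$$

where the Doppler shift $\mathbf V\cdot\hat{\mathbf n}$ is Gaussian with variance $1/4$. Two mediators can convert back only if $q_1+q_2\ge2\sqrt\Lambda$. The bath has many particles with $E<\ell$ and almost none with $E>\ell$. The faster product is therefore reabsorbed at once if

$$
|\mathbf V\cdot\hat{\mathbf n}|>\sqrt\Lambda-\sqrt\ell\simeq\frac{\tau}{2\sqrt L}.
$$

This undoes the annihilation. The fraction of annihilations that survive is

$$
P(\tau)=\operatorname{erf}\big(\tau/\sqrt{2L}\big), \tag{8}
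$$

which suggests $\dot y\simeq-Py^2$.

## IV. Results

Define

$$
\Phi(\tau)=\int_0^\tau P\,d\tau'=\tau\operatorname{erf}\Big(\frac{\tau}{\sqrt{2L}}\Big)-\sqrt{\frac{2L}{\pi}}\Big(1-e^{-\tau^2/2L}\Big). \tag{9}
$$

Our main result is that the solution of Eq. (6) satisfies, for any $\epsilon>0$,

$$
\frac1y=\Phi(\tau)+
\begin{cases}
O\big((\tau+\ln L)\ln L/\sqrt L\big), & 0\le\tau\le\sqrt L\ln^2L,\\[2pt]
O(L^\epsilon), & 0\le\tau\le\tau_\infty .
\end{cases}\tag{10}
$$

The implied constants depend only on $\nu_0$, $C_0$ and $\epsilon$. In particular, they are uniform as $\Gamma_B\to0$.

First, Eqs. (7) and (10) determine the evolution of the excess. For $\tau\gg\ln L$,

$$
\frac{Y_A}{Y_A^{MB}}=[1+o(1)]\left[\operatorname{erf}u-\frac{1-e^{-u^2}}{\sqrt\pi\,u}\right]^{-1},\qquad u=\frac{\tau}{\sqrt{2L}}. \tag{11}
$$

This curve has no free parameter. It behaves as $\sqrt\pi/u$ at small $u$ and tends to one at large $u$.

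Second, the temporary excess is unbounded. At $\tau=\ln L$, Eq. (10) gives $1/y=O(\ln^2L/\sqrt L)$, so

$$
\max_\tau\frac{Y_A}{Y_A^{MB}}\ge c\,\frac{\sqrt L}{\ln L} \tag{12}
$$

for some constant $c>0$.

Third, $\Phi(\tau_\infty)=\tau_\infty-\sqrt{2L/\pi}$ up to exponentially small terms, which gives Eq. (1). Reabsorption removes only $\sqrt{2L/\pi}$ from the total annihilation time $\tau_\infty\ge2L$. This is why a large temporary excess leaves a small final one. The leading final excess is positive, saturates at $(2\pi L)^{-1/2}$ as $\Gamma_B\to0$, and decreases with the width. All three properties agree with the trends reported in Ref. [6].

Reference [6] attributed the excess to a peak in $f_B$, located at $q\simeq\sqrt\Lambda$ in our variables. The proof shows that collisions between two mediators of this peak are subleading at large $L$. The leading effect comes from collisions of its fast wing with the thermal tail.

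These results are asymptotic, and we have not evaluated the constants in the remainders. Since $Y_B(x_f)/Y_A(\infty)\simeq\tau_\infty e^L$, weak-scale dark matter has $L\lesssim20$. At $L=20$, the leading excess in Eq. (1) is at most 9%, but convergence is probably slow. By detailed balance, a mediator with $E=\Lambda+z$ is absorbed on the bath at a rate of about $e^{z-\tau-z^2/2L}/(\sqrt2L)$. This suggests that the next term replaces $\sqrt{2L/\pi}$ by $\sqrt{2L/\pi}-\ln L$, although we have not proved this. We therefore expect the leading term to overestimate the excess at moderate $L$, where precise values still require a numerical solution.

## V. Conclusion

We have solved the momentum-dependent Boltzmann equations of codecaying dark matter in the limit where mediators greatly outnumber the dark matter at freeze-out. The leading effect of non-thermal distributions is the survival probability of Eq. (8). It makes the temporary excess arbitrarily large and the final excess vanishingly small, with an explicit coefficient that remains valid for arbitrarily small mediator widths.

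The effect relies on the absence of mediator self-scattering, as in Ref. [6]. That process would occur at a rate proportional to the large bath density, so even a small self-coupling could compete with reabsorption. Including it, and treating larger mass splittings, would be natural extensions.

## Appendix A: Entropy bounds

We write $a\lesssim b$ if $a/b$ is bounded above independently of $L$, and $a\asymp b$ if also $b\lesssim a$. Fix a large constant $\nu$. Let $\tau_1$ be the first time at which $N=L^{20\nu}$ or $\xi=y_0^2L^3$. Unless stated otherwise, Appendices A–C concern $\tau_0\le\tau\le\tau_1$. Define

$$
s=\ell+\nu\ln L\le1.05\,\ell,\qquad h_A=f_A-y\mu,\qquad h_B=f_B-N\mu .
$$

The positive constants $C$ and $c$ may change from line to line. In exponents of $L$, they do not depend on $\nu$.

The symbol $r$ denotes any remainder with $\int|r|\,d\tau\lesssim L^{C-c\nu}$. Both $L^Cr$ and $\sqrt{|r|}$ are again of this type. For large enough $\nu$, such terms are smaller than every error we keep.

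Let $\eta(f|g)=f\ln(f/g)-f+g$ and

$$
\mathcal H=\int\eta(f_B|N\mu)+2\int\eta(f_A|y_e\mu).
$$

The reference distributions satisfy detailed balance, and decays only lower the first term. The $H$-theorem gives

$$
\dot{\mathcal H}\le2y\dot\zeta-\Sigma,\qquad \Sigma=8\iint\frac{k}{\sqrt\Lambda}\Big\langle\big(\sqrt{f_{A1}f_{B2}}-\sqrt{f_{A3}f_{B4}}\big)^2\Big\rangle. \tag{A1}
$$

We use Young's inequality $fG\le\eta(f|g)+ge^G$. Taking $G=\zeta-\zeta_*>0$, with $\zeta_*$ constant, gives

$$
y\le U\equiv\frac{\mathcal H/2+e^{-\zeta_*}}{\zeta-\zeta_*},\qquad \dot U\le0, \tag{A2}
$$

where the second inequality follows from the first and Eq. (A1). This holds at all times.

Choosing $\zeta_*=\zeta(\tau_0)-1$ gives $y\lesssim y_0$ and $\mathcal H+\int\Sigma\,d\tau\lesssim y_0\Lambda$. The choice $G=E/2$ then gives $\int f_AE\lesssim y_0\Lambda$, and hence $F\lesssim y_0^2$, again at all times. For $f_B$, we take $G=1+(E-\ell)/2$ on $E>\ell$. Together with $R=\dot y+F$, these bounds imply

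$$
\mathcal H,\quad\int(\Sigma+R)\,d\tau,\quad\int f_A(1+E),\quad\int_{E>\ell}f_BE\quad\lesssim L^C. \tag{A3}
$$

Write $\eta_B=\eta(f_B|N\mu)$. Since $(\sqrt f-\sqrt g)^2\le\eta(f|g)$,

$$
-2\sqrt{N\mu\,\eta_B}\le h_B\le\eta_B+2\sqrt{N\mu\,\eta_B}. \tag{A4}
$$

Applying Cauchy–Schwarz below $s$ and Eq. (A3) above it yields

$$
\int|h_B|(1+E)\,e^{\frac23(\min(E,s)-s)}\lesssim L^C. \tag{A5}
$$

For $h_A$, we use the spectral gap of the linear hard-sphere Boltzmann operator [13, 14]. It states that there is a constant $c>0$ such that, for elastic kinematics and any $G\in L^2(\mu)$,

$$
\iint\mu_1\mu_2\,k\,\langle(G_1-G_3)^2\rangle\ge c\int\mu\,(G-\bar G)^2,\qquad \bar G=\int\mu G .
$$

Take $G=\sqrt{f_A/\mu}$. In $\Sigma$, replace $\sqrt{f_B}$ by $\sqrt{N\mu}$ using the triangle inequality. The cost is of order $\iint kf_{A1}(\sqrt{f_{B2}}-\sqrt{N\mu_2})^2\lesssim L^C$. Thus $N\int(\sqrt{f_A}-\bar G\sqrt\mu)^2\lesssim L^C(1+\Sigma)$, and

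$$
\int|h_A|\lesssim L^C\sqrt{\frac{1+\Sigma}{N}},\qquad N^{1/3}\int|h_A|=r. \tag{A6}
$$

Cauchy–Schwarz and Eq. (A3) also give $\int|h_A|\,q=r$. Annihilation rates may therefore be computed with $f_A=y\mu$, up to $r$. In particular,

$$
y^2\le F\le[1+O(1/L)]y^2+r,\qquad \frac{d}{d\tau}\frac1y\le1+O(1/L)+r,\qquad y\gtrsim\frac1L. \tag{A7}
$$

The last two statements follow together by continuity, since $r/y^2$ is a remainder as long as $y\gtrsim1/L$.

## Appendix B: Bounds on the energetic particles

Fix $\kappa_0>1$ and set $\kappa=\kappa_0+\ell/\sqrt L$, so that $\kappa\lesssim\sqrt s$. Define the weight

$$
w(E)=\begin{cases}(E/\Lambda)^\kappa,&E\ge s,\\ (s/\Lambda)^\kappa e^{3(E-s)/4},&E\le s.\end{cases} \tag{B1}
$$

It satisfies $w(s)\lesssim1$, as well as

$$
w(E+E')\le w(E)e^{3E'/4},\qquad w(E)\le(E/\Lambda)^\kappa+w(s/2).
$$

Let $g=f_B$ for $E>s$ and $g=\max(h_B,0)$ otherwise. By Eq. (A4), $g$ and $|h_B|$ are interchangeable up to $r$ in integrals weighted by $w(1+q)$. By Eq. (A5), a region where $w\le L^{-\nu}$ contributes only $r$ to such integrals.

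We study the functional $Z$ and its elastic loss rates,

$$
Z=\int(g+2|h_A|)w,\qquad D_B=2y\int gwv,\qquad D_A=4N\iint|h_{A1}|w_1\mu_2\frac{k}{\sqrt\Lambda}. \tag{B2}
$$

Note that $D_A\gtrsim NL^{-C}\int|h_A|w(1+q)$. We bound $\dot Z$ using Eq. (6), with $\alpha=w\operatorname{sgn}h_A$, and with $\beta=w$ where $E>s$ or $h_B>0$ and $\beta=0$ elsewhere. We assume $Z=o(\kappa y)$. This holds initially and is recovered below, so it holds throughout by continuity.

**Angular averages.** Each outgoing energy is uniformly distributed on a centered subinterval of $[0,E_{\rm out}]$, where $E_{\rm out}=E_3+E_4$. For convex $G$, this gives the Povzner inequality [15]

$$
\langle G(E_3)\rangle\le\frac{1}{E_{\rm out}}\int_0^{E_{\rm out}}G\,dE. \tag{B3}
$$

For an elastic collision between energies $E$ and $E'$, let $W(E,E')=\langle w_3+w_4\rangle+w(E')$. Applying Eq. (B3) to the exponential and power-law upper bounds on $w$ gives

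$$
\frac{W(E,E')}{w(E)}\le
\begin{cases}
e^{3E'/4}\Big[\min\Big(2,\dfrac{8}{3(E+E')}\Big)+e^{-3E/4}\Big],&E\le s,\\[8pt]
\dfrac{2}{\kappa+1}\Big(1+\dfrac{E'}{E}\Big)^\kappa+\Big(\dfrac{E'}{E}\Big)^\kappa+3e^{-3s/8},&E\ge s.
\end{cases}\tag{B4}
$$

Averaged over a Maxwellian partner with weight $k$, the first line is $O(1/E)$. The second is at most $\rho=[2+o(1)]/(\kappa+1)$, which is bounded away from one.

**Elastic scattering.** Write

$$
f_{A1}f_{B2}=yN\mu_1\mu_2+Nh_{A1}\mu_2+f_{A1}h_{B2}.
$$

The first term contributes nothing to Eq. (6). The second contributes $-D_A$ plus a gain weighted by $W(E_1,E_2)$. For $E_1$ above a large constant, this gain is at most $(1-c)D_A$. Below that constant it is $O(Nw(0)\int|h_A|)=r$, because $w(0)\lesssim N^{-3/4}$.

The third term gives a loss of at least $D_B-r$, since isotropy implies $\int f_{A1}k\ge yq_2/2$. Its gain is weighted by $W(E_2,E_1)$. In the region $E_2>s$, $E_1<E_2s^{-3/4}$, Eq. (B4) bounds it directly by $\rho D_B+r$. Elsewhere, we use $f_A\le y\mu+|h_A|$.

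- The $y\mu$ part gives $r$ for $E_2<s/2$ and $O(D_B/s)+r$ for $s/2<E_2<s$. The latter bound also covers $E_2>s$, where $E_1\ge s^{1/4}$ lies in the Gaussian tail.
- For the $|h_A|$ part, we have $k\lesssim\sqrt s\,(1+q_1)$ and
$$W\le3w(E_1+E_2)\le3(2s)^\kappa e^{3\min(E_2,s)/4}w(E_1).$$
Since $(2s)^\kappa=N^{o(1)}$ and $e^{3s/4}\le N^{0.79}$, Eq. (A5) bounds this gain by $L^CN^{-1/5}D_A$.

The same estimates bound the elastic flux $J$ of mediators into any region with $E\ge\max(s,\Lambda)$. There $w\ge1$, and only collisions with $E_1+E_2\ge s$ contribute. The purely Maxwellian flux is $r$, so

$$
J\lesssim(D_A+D_B)/\kappa+r. \tag{B5}
$$

**Annihilation.** Both the rate factor and the outgoing values of $v$ are at most $1+v_1+v_2$. The gain is therefore bounded by a constant times

$$
\iint f_{A1}f_{A2}(1+v_1+v_2)(1+v_1)^{2\kappa}(1+v_2)^{2\kappa}.
$$

Its Maxwellian part is $O(y^2)$, since $\kappa\lesssim\sqrt\Lambda$. Using $(1+v)^{2\kappa}\lesssim4^\kappa(1+w)$, the rest is at most $L^C16^\kappa\int|h_A|[1+w(1+v)]=o(D_A)+r$.

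The loss term can increase $|h_A|$ only where $f_A<y\mu$. That contribution, and the one from $\dot y\mu$, are $O(L^C(1+R)w(0))=r$.

**Inverse annihilation.** Order the incoming energies as $E_1\ge E_2$, so that $E_1\ge\Lambda$. By Eq. (B3), the gain per event is at most $2(E_{\rm out}/\Lambda)^\kappa/(\kappa+1)+2w(s/2)$, and $Rw(s/2)=r$. There are three cases.

- If $E_1\le s$, then $\ell\simeq L$ and $E_{\rm out}=O(\ln L)<s/2$. The total gain is $r$.
- If $E_1>s$ and $E_2\le2\Lambda$, then $E_{\rm out}\le E_1$. Apart from the remainder, the event lowers $Z$ by at least $cw(E_1)\ge c$.
- If $E_2>2\Lambda$, then $E_{\rm out}/\Lambda\le E_1E_2/\Lambda^2$. The total gain is $O(ZD_B/\kappa y)+r=o(D_B)+r$.

**Decays and redshift.** At fixed $E$, Eq. (B1) gives $\dot w/w\le-\kappa\dot\Lambda/\Lambda+4\gamma/5$. Decays remove $g$ at the rate $\gamma$, while $\gamma\int|h_A|w=o(D_A)$. The motion of $s$ in the definition of $g$ contributes $r$. The net damping rate is thus at least

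$$
\theta=\kappa\dot\Lambda/\Lambda+\gamma/5\gtrsim1/\kappa .
$$

For $\ell\ge L/2$, the last inequality follows from $\kappa\asymp\sqrt L$. For $\ell<L/2$, it follows from $L-\ell\le\gamma\tau_\infty$, which implies $\gamma\gtrsim1$.

Adding all contributions,

$$
\dot Z\le-\theta Z-[1-\rho-o(1)]D_B-cD_A+O(y^2)+r. \tag{B6}
$$

While $\ell\ge L/2$, we have $\rho=o(1)$, and the region $v<0.9$ contributes only $r$. Then $D_B\ge1.8\,y\int gw-r$, so

$$
\dot Z\le-\tfrac32yZ-c(D_A+D_B)+O(y^2)+r. \tag{B7}
$$

With Eq. (A7), this gives $d(Z/y)/d\tau\le-Z/3+O(y)+r$. Hence

$$
Z\lesssim y\qquad(\ell\ge L/2), \tag{B8}
$$

which confirms $Z=o(\kappa y)$ during this period.

## Appendix C: Net annihilation rate

Set $\delta=\ln L/\sqrt L$ and $\tau_a=\sqrt L\ln^2L$. For $\tau\le\tau_a$, define

$$
q_+=2\sqrt\Lambda-\sqrt{\ell-\nu\ln L}+L^{-1/2},\qquad q_-=2\sqrt\Lambda-\sqrt s .
$$

Both increase with time, and $q_\pm-\sqrt\Lambda=[1+O(\tau/L)]\,\tau/(2\sqrt L)+O(\delta)$.

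An annihilation product has $q=\sqrt\Lambda\pm\mathbf V\cdot\hat{\mathbf n}+O((V^2+k^2)/\sqrt\Lambda)$. For Maxwellian dark matter, $\mathbf V$ has density proportional to $e^{-2V^2}$, and $V^2+k^2\lesssim\ln L$ except with probability $O(1/L)$. By Appendix A, annihilations therefore inject mediators above either $q_+$ or $q_-$ at the rate

$$
y^2[1-P+O(\delta)]+r. \tag{C1}
$$

### 1. Lower bound on the abundance

By Eq. (A4), the shell $0\le E-\ell+\nu\ln L\le1$ contains $\gtrsim L^\nu$ mediators. A head-on collision between one of them and a mediator with $q\ge q_+$ has $k^2-\Lambda\gtrsim1$. This remains true over a fraction $\gtrsim1/L$ of directions. Hence $R\gtrsim L^{\nu-3/2}\int_{q\ge q_+}f_B$. Equation (A3) and Cauchy–Schwarz then give

$$
\int_{q\ge q_+}f_B(1+q)=r. \tag{C2}
$$

Let $\chi(q)$ rise linearly from 0 at $q_+$ to 1 at $q_++1/L$, and set $N_+=\int f_B\chi$. By Eq. (C2), decays, elastic losses and the motion of $\chi$ change $\dot N_+$ only by $r$. The same is true of inverse annihilations with both mediators above $q_+$. Every other inverse annihilation raises $y$ by one unit and lowers $N_+$ by at most one. Thus

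$$
\dot y+\dot N_+\ge-[P+O(\delta)]y^2-r .
$$

We divide by $(y+N_+)^2$ and integrate, using $y_0\ge L$ and $|\tau_0|\lesssim\ln L$. The result bounds $1/(y+N_+)$. Since $N_+=r$, we have $N_+<L^{-5}$ outside a set of times of measure less than $L^{-5}$, and Eq. (A7) carries the bound across that set. Therefore

$$
1/y\le\Phi(\tau)+O\big(\delta(\tau+\ln L)\big),\qquad 0\le\tau\le\tau_a. \tag{C3}
$$

### 2. Upper bound on the abundance

Start at $\tau_b\simeq\nu\ln L$, where $s=\Lambda$. Split $R=R_I+R_{II}$, where $R_I$ counts events whose faster mediator has $q\ge q_-$.

In the remaining events, both mediators have $E>s$ and $|v-1|\le\delta\ln L$. The threshold condition $v_1+v_2\ge2$ then implies $w_1w_2\ge(1-\delta^2\ln^2L)^{2\kappa}\gtrsim1$. Moreover, $k^2/\Lambda-1$ is at most $O(\delta\ln L)$, and it is positive only for a fraction $O(\delta\ln L)$ of directions. It follows that

$$
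R_{II}\lesssim(\delta\ln L)^{3/2}Z^2\lesssim L^{-2/3}Z^2. \tag{C4}
$$

To bound $R_I$, define

$$
X=\int_{q\ge q_-}f_B+\frac{C_1Z}{\sqrt L}.
$$

We choose $C_1$ large enough that the loss terms of Eq. (B7) cancel the elastic flux (B5). Then

$$
\dot X\le y^2[1-P+O(\delta)]-R_I+r. \tag{C5}
$$

The difference $X-N_+$ receives only the injection between $q_-$ and $q_++1/L$. Its mediators have $v\ge1$, so they scatter at a rate of at least $2y$. Hence

$$
\frac{d}{d\tau}(X-N_+)\le-\tfrac32y(X-N_+)+O(\delta y^2)+r .
$$

By Eq. (A7), any excess of $(X-N_+)/y$ over $O(\delta)$ decays at a rate of at least $y/3$. This ratio is initially $O(1)$ by Eq. (B8), and $1/y\lesssim\delta\ln L$ on $[\tau_b,2\tau_b]$ by Eq. (C3). Consequently,

$$
\frac{X}{y^2}\bigg|_{\tau_b}+\int_{\tau_b}^\tau\frac Xy\,d\tau'\lesssim\delta(\tau+\ln L).
$$

Now divide Eq. (C5) by $y^2$ and integrate by parts, using $d(y^{-2})/d\tau\le3/y+r$. We obtain

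$$
\int_{\tau_b}^\tau\frac{R_I}{y^2}\,d\tau'\le\int_{\tau_b}^\tau(1-P)\,d\tau'+O\big(\delta(\tau+\ln L)\big).
$$

Since $d(1/y)/d\tau\ge1-R/y^2$, Eqs. (B8) and (C4) give the reverse of inequality (C3). For $\tau\le\tau_b$ the reverse inequality is trivial, because $\Phi\lesssim\delta\ln L$. This proves the first line of Eq. (10).

### 3. Evolution up to $\tau_1$

For $\tau\ge\tau_a/2$, suppose that $y\le2/\tau$, as is already known up to $\tau_a$. Then $y\ll\theta$, and Eq. (B6) gives

$$
\frac{d}{d\tau}\frac{Z}{y^2}\le-\frac\theta2\frac{Z}{y^2}+O(1)+r .
$$

Initially $Z/y^2\lesssim\sqrt L\ln^2L$ by Eq. (B8). Since $\theta\gtrsim1/\kappa$ and $|\dot\kappa|/\kappa\ll\theta$,

$$
Z\lesssim\kappa y^2\ln^2L. \tag{C6}
$$

This confirms $Z=o(\kappa y)$ up to $\tau_1$.

Redefine $q_-=(1+\tfrac15\delta\ln L)\sqrt\Lambda$, with $R_I$ and $R_{II}$ redefined accordingly. We still have $2\sqrt\Lambda-q_-\ge\sqrt s$, so Eq. (C4) holds and gives $R_{II}\lesssim y^3\ln^2L$.

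Apply the estimates of Appendix B to

$$
Z_*=\int_{q\ge q_-}f_Bw+2\int|h_A|w .
$$

There are three changes. The Maxwellian annihilation source is now $r$, since $q_--\sqrt\Lambda\gtrsim\ln^2L$. Mediators below $q_-$ leave an uncompensated elastic gain $O(yZ/\kappa)$. Events counted in $R_{II}$ leave a gain $O(R_{II})$. Keeping the loss due to $R_I$, we find

$$
\frac{d}{d\tau}\frac{Z_*}{y^2}\le-\frac\theta2\frac{Z_*}{y^2}-c\frac{R_I}{y^2}+O(y\ln^2L)+r .
$$

Integrating from $\tau_a/2$ to $\tau_a$ damps the initial value by $e^{-c\ln^2L}$ and gives $Z_*/y^2\lesssim1$. Integrating further gives $\int_{\tau_a}^{\tau}R\,y^{-2}d\tau'\lesssim\ln^3L$. With Eq. (A7),

$$
1/y=\Phi(\tau)+O(\ln^3L),\qquad 0\le\tau\le\tau_1. \tag{C7}
$$

This also confirms $y\le2/\tau$ by continuity.

## Appendix D: Late times

### 1. The bath survives

Suppose that $\xi(\tau_1)=y_0^2L^3$. Then $\tau_\infty-\tau_1\lesssim(y_0L)^{-2}$. Since $F\lesssim y_0^2$, the abundance $y$ can decrease by at most $O(L^{-2})$ after $\tau_1$.

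For the opposite bound, use Eq. (A2) with $\zeta_*=0$, together with $\mathcal H/2\le\int y\,d\zeta$. Times with $\xi\le L$ contribute $O(y_0L^3)$ to this integral, while $\zeta(\tau_1)\asymp y_0^4L^7$. Between $\xi=L$ and $\tau_1$, Eq. (C7) shows that $y$ is constant to relative accuracy $O(\ln^3L/L)$. Hence, at all later times,

$$
y\le U(\tau_1)\le y(\tau_1)[1+O(\ln^3L/L)].
$$

Equation (C7) therefore extends to $\tau_\infty$.

### 2. The bath decays

Suppose instead that $N(\tau_1)=L^{20\nu}$. Then $\gamma\gtrsim1$ from $\tau_1$ onward. Also $\zeta(\tau_1)\gtrsim L$, so $\tau_1\asymp L$ and $y(\tau_1)\asymp1/L$.

Take $0<\epsilon<1$, and let $\kappa$ denote its value at $\tau_1$ for $\kappa_0=1+\epsilon$. For a large constant $p$, define

$$
\varphi=(E/\Lambda)^\kappa\min\{1,(E/L^\epsilon)^p\},\qquad \psi=(1+v)\varphi,
$$

$$
S_B=\int f_B\psi,\qquad S=S_B+2\int f_A\psi,\qquad I=\int f_A\varphi .
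$$

For large enough $p$, the $O(L^{20\nu})$ particles with $E<s$ contribute less than $L^{-2}$ to $S(\tau_1)$. Equation (C6), used with $\kappa_0=1+\epsilon$ and $\kappa_0=\frac32+\epsilon$, controls the others. Thus $S(\tau_1)\lesssim L^{-2}\ln^2L$.

We argue by continuity, assuming $y\asymp1/L$, $I\le y$ and $S\le L^{-1/2}$. Both $\psi/E^\kappa$ and $E^{p+3}/\psi$ are non-decreasing, and likewise for $\varphi$. By Eq. (B3), each outgoing particle carries an average weight of at most $\psi(E_{\rm out})/(\kappa+1)$. Let $E_{\max}$ and $E_{\min}$ be the incoming energies. Since $\kappa>1$, a collision with $E_{\rm out}\le(1+c)E_{\max}$ lowers $S$ by at least $c\,\psi(E_{\max})$. This has three consequences.

- Elastic scattering raises $S$ only if $E_1\asymp E_2$. It contributes at most $O(S_B\int f_Av)=O(yS_B)$.
- Inverse annihilation lowers $S$ by at least $c\,\psi(E_{\max})$ unless $E_1\asymp E_2\gtrsim\Lambda$. The exceptional events contribute $O(S_B^2)$.
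- Annihilation raises $S$ only if $E_{\max}\lesssim\Lambda+E_{\min}$. The rate times the gain is then $\lesssim(1+v_{\min})^{2\kappa+2}\lesssim(1+\varphi_1)(1+\varphi_2)$, which contributes $O(y^2)$.

Let $R_\psi$ and $R_\varphi$ be the inverse annihilation rates weighted by $\psi(E_{\max})$ and $\varphi(E_{\max})$, so that $R\le R_\varphi\le R_\psi$. We have shown that $\dot S\le-\gamma S_B/2-cR_\psi+O(L^{-2})$. Therefore

$$
S+\int_{\tau_1}^\tau(S_B+R_\psi)\,d\tau'\lesssim L^{-2}(\ln^2L+\tau-\tau_1). \tag{D1}
$$

The total mediator number obeys $\frac{d}{d\tau}\int f_B\le-\gamma\int f_B+O(L^{-2})$. It is thus $O(L^{-2})$ after a time $O(\ln L)$. From then on, $R_\varphi\lesssim S_B\int f_B\lesssim L^{-2}S_B$. Using Eq. (D1) on both intervals gives

$$
\int_{\tau_1}^{\tau}R_\varphi\,d\tau'\lesssim L^{-2}\ln^2L. \tag{D2}
$$

Elastic scattering raises the average $\varphi$ of a dark matter particle only if $E_2\gtrsim E_1$. In that case, the rate times the gain is $O(\psi_2)$. Hence $\dot I\lesssim yS_B+R_\varphi$, and Eqs. (D1) and (D2) give $I\lesssim L^{-2}\ln^2L$. Splitting at $E=L^\epsilon$ and applying Hölder's inequality,

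$$
0\le\frac{F}{y^2}-1\lesssim\frac1y\int f_Av^2\le\frac{L^\epsilon}{\Lambda}+\Big(\frac Iy\Big)^{1/\kappa}\lesssim L^{-1+\epsilon}.
$$

Combining this with Eq. (D2), we obtain

$$
\frac1{y(\tau)}=\frac{1}{y(\tau_1)}+\tau-\tau_1+O(L^\epsilon).
$$

All three continuity assumptions are recovered. This completes the proof of Eq. (10).

## References

[1] M. Pospelov, A. Ritz and M. B. Voloshin, Phys. Lett. B 662 (2008) 53, arXiv:0711.4866.

[2] J. A. Dror, E. Kuflik and W. H. Ng, Phys. Rev. Lett. 117 (2016) 211801, arXiv:1607.03110.

[3] T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, Phys. Rev. D 96 (2017) 115010, arXiv:1706.07433.

[4] S. Chatterjee and A. Hryczuk, JHEP 07 (2025) 279, arXiv:2502.08725.

[5] C. Myers and T. R. Slatyer, "Phase-space relic density for a secluded dark sector with no large mass hierarchy," arXiv:2612.15642.

[6] H. Beauchesne and C.-W. Chiang, "Impact of non-thermal phase-space distributions on dark matter abundance in secluded sectors," arXiv:2401.03657.

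[7] C. M. Bender and S. Sarkar, J. Math. Phys. 53 (2012) 103509.

[8] L. A. Morrison, H. H. Patel and J. F. Ulbricht, "Asymptotic analysis of the Boltzmann equation for dark matter relic abundance," arXiv:2009.04012.

[9] R. T. D'Agnolo, D. Pappadopulo and J. T. Ruderman, Phys. Rev. Lett. 119 (2017) 061102, arXiv:1705.08450.

[10] P. J. E. Peebles, Astrophys. J. 153 (1968) 1.

[11] C. Vasilaki and K. Petraki, "Radiation back-reaction during dark-matter freeze-out via metastable bound states," arXiv:2402.13069.

[12] I. Prigogine and E. Xhrouet, Physica 15 (1949) 913.

[13] B. Lods, C. Mouhot and G. Toscani, Kinet. Relat. Models 1 (2008) 223.

[14] B. Lods and M. Mokhtar-Kharroubi, arXiv:1510.02361, Theorem B.1.

[15] A. V. Bobylev, J. Stat. Phys. 88 (1997) 1183.
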